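# Wetting line and interfacial adsorption in the square-lattice Blume-Capel model: rigorous results for the whole ordered phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the square-lattice Blume-Capel model between boundaries fixed in the states "−1" and "+1", with the couplings at one boundary reduced by a factor $\alpha$. We prove that throughout the ordered phase there is a single wetting threshold $0<\alpha_w<1$, which depends smoothly on temperature and anisotropy. It stays away from 0 and 1 near every first-order bulk transition. The singular part of the free energy is $(\alpha_w-\alpha)^2$ times a smooth, non-vanishing amplitude. Consequently, in the thermodynamic limit the adsorption of "0" spins is continuous at wetting, and its temperature derivative has at most a finite jump.

## 1 Introduction

A wall that favours one of two coexisting phases may either bind the interface between them or release it. The change from one behaviour to the other is the wetting transition. For the planar Ising model Abraham [1] solved this problem exactly, and Fröhlich and Pfister [2] treated it by correlation inequalities.

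In models with a third state, that state may accumulate at the interface [3]. The Blume-Capel (BC) model is a standard example, and it has no exact solution. Its wetting transition was simulated by Albano and Binder [4] and by Fytas and Selke [5]. Both found that the wetting line ends at a non-zero wall coupling when the bulk transition is of first order. Fytas and Selke also observed a growing peak in the temperature derivative of the interfacial adsorption $W_0$. They suggested a logarithmic or weak power-law divergence and left the question open.

Rigorous work has concerned neighbouring problems. Hryniv and Kotecký [6] analysed the free BC interface at low temperature, and the bulk phases are now well understood [7,8]. For the Potts model, Ott and Velenik [9] obtained quadratic upper and lower bounds for pinning by a defect line in the bulk, where arbitrarily weak attraction binds the interface. An interface along a wall without attraction was studied in [10]. A field-theoretical treatment of wetting near criticality is given in [11].

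In this article we prove the existence of the BC wetting transition and the observed behaviour at first-order bulk transitions. We also determine the singularities of the free energy and of $W_0$. No low-temperature assumption is made.

Section 2 introduces the model and the methods. The results are stated and proved in section 3 and summarized in section 4.

## 2 Model and Methods

The Hamiltonian is
$$\mathcal H=-J\sum_{\langle ij\rangle}S_iS_j+D\sum_iS_i^2,\qquad S_i\in\{-1,0,1\}.\tag{1}$$
We take $J>0$ and $D<2J$, so that the ground state is ferromagnetic. Sites with $S_i=0$ are called vacant, the others occupied.

The geometry is that of [5], turned by a right angle. There are $L$ periodic rows of $M$ sites. The top row is coupled with strength $J$ to spins fixed at $+1$. The bottom row is coupled with strength $\alpha J$, $0<\alpha\le1$, to a wall of spins fixed at $-1$ or at $+1$. The two partition functions are $Z^-$ and $Z^+$. Put
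$$K=J/k_BT,\qquad \Delta=D/k_BT,\qquad h=\alpha K,\qquad \lambda=2K-\Delta>0.$$
With $N_0$ the number of vacancies, the excess free energy and the adsorption of [5] are
$$\sigma_{L,M}=-\frac1M\ln\frac{Z^-}{Z^+},\qquad W_0^{L,M}=\frac{\langle N_0\rangle^--\langle N_0\rangle^+}{M}=-\partial_\Delta\sigma_{L,M}.\tag{2}$$
The thermodynamic limit is $L,M\to\infty$ with $(\ln L)/M\to0$. It includes the choice $M=L^2$ of [5].

Let $m^*$ be the spontaneous magnetization. The function $K_c(\Delta)=\inf\{K:m^*>0\}$ is finite and continuous [7]. The *ordered phase* is the region $K>K_c(\Delta)$. A point with $K=K_c(\Delta)$ and $m^*>0$ is a *first-order point*. For large $\Delta$ all transition points are of this kind, with $D$ slightly below $2J$ [7,12].

Below, $c$ and $C$ are positive constants, locally uniform in $(K,\Delta,h)$. "Smooth" means $C^\infty$.

**Cluster representation.** We use the dilute random-cluster representation [13]. A bond $e$ with coupling $K_e\in\{K,h\}$ is closed or open according to the two terms of
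$$e^{K_eSS'}=e^{-K_e|SS'|}+2\sinh K_e\,\mathbf 1[SS'=1].\tag{3}$$
The spins of each boundary are merged into one occupied ghost site, whose sign is summed over.

Join two adjacent faces by an *edge* when the bond between them is closed. A *cluster* $\Gamma$ is a connected component of this dual graph, and $|\Gamma|$ is its number of faces. We write $u\leftrightarrow v$ if two faces lie in the same cluster.

By Euler's formula, the number of open components is one plus the sum of the numbers $\mathrm{cyc}(\Gamma)$ of independent cycles. Summing over the spins therefore gives a gas of disjoint clusters with activities
$$z(\Gamma)=2^{\mathrm{cyc}(\Gamma)}\sum_X\Big(\frac{e^\Delta}2\Big)^{|X|}\prod_{e\in\Gamma}\frac{\exp(-K_e\mathbf 1[\text{bond }e\text{ has no end in }X])}{2\sinh K_e}.\tag{4}$$
Here $X$ runs over sets of sites whose four bonds all belong to $\Gamma$. Changing one bond changes the weight by a bounded factor ("finite energy").

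Let $\phi_\Lambda$ be the gas on a finite set $\Lambda$ of faces, with all other bonds open. We write $\phi$ for the gas on the cylinder, and for the limit of $\phi_\Lambda$ in the plane or half-plane. In the half-plane the faces are $(x,y)$ with $y\ge0$, and wall bonds correspond to horizontal edges at $y=0$.

Given the vacancies, the bonds form an Ising random-cluster model. By Griffiths' inequalities the occupied set satisfies the FKG lattice condition and increases with the couplings. This gives the following standard facts [7,13].

**(M)** The measures satisfy the FKG inequality and increase with the couplings, also after bonds have been conditioned to be open. Given all bonds with no end in a set $U$ of sites, the measure dominates the free measure $\phi^0_U$, in which the sites outside $U$ are vacant.

We use two theorems on the bulk. Let $\square_n=[-n,n]^2$.

**(A)** [8, Theorem 1.1] In the ordered phase the following has probability tending to 1, uniformly in the boundary condition on $\square_{10n}$. An open path crosses $\square_{8n}\setminus\square_n$, and all open crossings of $\square_{4n}\setminus\square_{2n}$ are connected within $\square_{8n}\setminus\square_n$.

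Gluing boundedly many such events along a ring gives
$$\phi^0_{\square_{3n}}(\text{an open circuit in }\square_{2n}\text{ surrounds }\square_n)\to1.\tag{5}$$

**(B)** [7, Theorem 1.3] At a first-order point the truncated correlation $\langle S_0;S_x\rangle$ of the plus state decays exponentially.

We also use the chessboard estimate [14]. On an $N\times N$ torus, the joint law of spins and bonds is reflection positive in lines of sites. Tile the torus by reflected copies of a rectangle, an even number in each direction. Events in distinct tiles then satisfy
$$\mathrm{Prob}\Big(\bigcap_i\mathcal A_i\Big)\le\prod_i\|\mathcal A_i\|,\qquad \|\mathcal A\|=\mathrm{Prob}(\text{all reflected copies of }\mathcal A\text{ occur})^{1/\#\text{tiles}}.\tag{6}$$
In the ordered phase the torus measures converge to the plane measure $\phi$. Indeed, by (5) and (M) any box is likely to be surrounded by a distant open circuit, and inside the outermost one the law is some $\phi_\Lambda$.

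Finally, we need the Landau–Kolmogorov interpolation inequality on a fixed ball of parameters:
$$\|f\|_{C^j}\le C_k\|f\|_\infty^{1-j/k}\|f\|_{C^k}^{j/k}.\tag{7}$$

**Decay and mixing.** The rest of this section concerns the ordered phase. Call a face *empty* if it has no edge, and put $q(v|X)=\phi(v\text{ empty}\mid X\text{ empty})$. Let $\Gamma_u$ be the cluster of $u$.

**Lemma 1.** *In the plane, the half-plane and all large cylinders:*

(a) *$\phi^0_U(\Gamma_u\text{ reaches distance }r)\le Ce^{-cr}$ if $U$ contains all sites within distance $2r$ of $u$.*

(b) *$\phi(|\Gamma_u|\ge k)\le Ce^{-ck}$.*

(c) *$c\le q(v|X)\le q(v|X\cup X')\le q(v|X)+Ce^{-c\,\mathrm{dist}(v,X')}$. Each derivative of $q(v|X)$ in the parameters is bounded uniformly in $v$ and $X$.*

*Proof.* We claim that a large box of side $n$ is unlikely to be joined by edges to distance $20n$, under the free measure of its $30n$-neighbourhood. Away from the boundaries this follows from (5).

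Near a boundary, surround the box by $k$ disjoint half-annular corridors of width of order $n/k$. Fix $n_0$ such that the probability in (5) is close to 1. By (M) and [15], the $n_0$-boxes carrying these circuits dominate highly supercritical site percolation. For large $n$, with probability at least $1/2$, an open path therefore runs along a given corridor and ends within distance $10n_0$ of two prescribed boundary points.

By FKG and finite energy, such a path exists and is joined to the ghost at both ends with probability at least $c$. This constant does not depend on $k$, $n$ or the other corridors. All $k$ corridors fail with probability at most $(1-c)^k$, which proves the claim.

Now fix a large $n$. The claim concerns finite volumes, so it persists for nearby parameters. A large cluster meets only boxes for which the unlikely connection occurs. These boxes are dominated by subcritical site percolation [15], which gives (a) and (b).

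The first two inequalities in (c) follow from finite energy and FKG. For the third, condition on $X$ being empty and reveal the clusters that meet $X'$. By (b) and FKG they contain $v$ with exponentially small probability. If they do not, the remaining gas avoids $X\cup X'$, so $v$ is empty with probability at least $q(v|X\cup X')$.

Let $q_r$ be obtained by adding to $X$ all faces farther than $r$ from $v$. Then $|q_r-q|\le Ce^{-cr}$. As a finite-volume probability, $q_r$ has $k$-th derivatives $O(r^{2k})$. By (7), every derivative of $q_{r+1}-q_r$ is summable in $r$. ∎

Order the faces lexicographically, column by column. The probability that $\Gamma$ is a cluster is
$$w(\Gamma)=z(\Gamma)\prod_{v\in\Gamma}q(v\mid\text{earlier faces of }\Gamma).\tag{8}$$
By Lemma 1 and the convexity of $\ln z$ in $\Delta$,
$$|\nabla\ln w|\le C|\Gamma|,\qquad \partial_\Delta^2\ln w\ge-C|\Gamma|.\tag{9}$$

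**Decay rates.** In the half-plane define
$$\sigma=-\lim_{n\to\infty} n^{-1}\ln\phi\big((0,0)\leftrightarrow(n,0)\big).$$
The same limit in the plane defines the interface tension $\tau$. Both exist by FKG and subadditivity.

**Lemma 2.** *If $u,v$ have horizontal distance $n$, then $\phi(u\leftrightarrow v)\le e^{-\sigma n}$, with $\tau$ in place of $\sigma$ in the plane. The rate $\sigma$ is locally Lipschitz in the parameters and non-decreasing in $h$. Moreover $0<\sigma\le\tau$, with $\sigma=\tau$ at $h=K$.*

*Proof.* For the first bound we follow [9]. By finite energy, the rate is the same along every row. Let $u'$ be the mirror image of $u$ in the column of $v$. Then $\phi(u\leftrightarrow v)^2\le\phi(u\leftrightarrow u')\le e^{-2\sigma n}$. This argument does not need the ordered phase.

Monotonicity follows from (M), and positivity from Lemma 1(b). Clusters with more than $Cn$ faces do not affect the rate, so (9) gives the Lipschitz bound.

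Far from the wall, the half-plane measure converges to the plane measure by Lemma 1. The first bound then gives $\sigma\le\tau$. At $h=K$ the half-plane measure is the plane measure with all faces $y<0$ empty, so FKG gives $\sigma\ge\tau$. ∎

**Coarse graining.** We use a variant of the method of [16]. Tile the faces by $\ell\times\ell$ boxes, with $\ell$ even, and call a column of boxes a *slab*. The *shadow* of $\Gamma$ is the set of boxes that it meets. It is connected and has at most $C(1+|\Gamma|/\ell)$ boxes, with $C$ independent of $\ell$. A *run* is a maximal vertical stack of boxes of the shadow.

**Lemma 3.** *Let $\varepsilon>0$ and let $\ell$ be large. Fix distinct runs of a possible shadow, the $i$-th having $m_i$ boxes. Let $Q_i$ be that run, or its left or right half, with width $\ell_i$. In the half-plane and in large cylinders,*
$$\phi(\text{every }Q_i\text{ is crossed horizontally by edges})\le\prod_ie^{-\sigma\ell_i+\varepsilon\ell m_i}.$$
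*The same holds in the plane with $\tau$.*

*Proof.* Remove $r=\lfloor\sqrt\ell\rfloor$ columns from both sides of $Q_i$ to obtain $Q_i'$. We bound the probability that $Q_i'$ is crossed, given crossings of other $Q_j'$.

Let $\mathcal E$ be the event that no face at distance $\lfloor r/2\rfloor$ from $Q_i'$ is connected to distance $r/8$. Given the bonds of all the $Q_j'$, including $Q_i'$, (M) and Lemma 1(a) show that $\mathcal E$ has probability at least $(1-Ce^{-cr})^{Cm_i\ell}\ge2^{-m_i}$. We may thus impose $\mathcal E$ at the price of a factor $2^{m_i}$.

Reveal all clusters that contain a face farther than $r$ from $Q_i'$. They determine the other crossings, and on $\mathcal E$ they miss $Q_i'$. What remains is a gas in the $r$-neighbourhood of $Q_i'$. By FKG and Lemma 2 it crosses $Q_i'$ with probability at most $(m_i\ell)^2e^{-\sigma(\ell_i-2r-1)}$. This gives the required factor for large $\ell$.

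On the cylinder we compare with the half-plane of the nearer boundary, whose rate is at least $\sigma$. If the neighbourhood touches both boundaries, the required factor exceeds 1 for large $L$. ∎

**Lemma 4.** *In the thermodynamic limit $\sigma_{L,M}\to\sigma$. Also $W_0^{L,M}\to-\partial_\Delta\sigma$ wherever this derivative exists.*

*Proof.* Let $R=Z^-/Z^+$, and let $p_w$ be the probability that some cluster winds around the cylinder. Exactly in that case the two ghosts are disconnected, and their signs then differ with probability $1/2$. Hence $p_w=2R/(1+R)$.

A winding cluster crosses each of the $\lfloor M/\ell\rfloor$ complete slabs within one run. Discard clusters with more than $C_1M$ faces by Lemma 1(b), with $C_1$ large. There remain at most $LC^{M/\ell}$ choices of shadow and crossed runs. Lemma 3 gives $p_w\le e^{-\sigma M+o(M)}$.

Conversely, choose a connection $(0,0)\leftrightarrow(n,0)$ within a bounded region, with probability greater than $e^{-(\sigma+\varepsilon)n}$. By Lemma 1 this bound persists on large cylinders. Chaining translates by FKG gives the matching lower bound on $p_w$.

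For the derivative, let $Y=\sum_{\Gamma\text{ winding}}w(\Gamma)$. Revealing winding clusters one at a time and using FKG gives $p_w\le Y\le p_w/(1-p_w)$. So $\ln(2R/Y)=O(e^{-cM})$. Its second $\Delta$-derivative is $O(L^2M^2)$, and by (7) its first derivative tends to zero.

By (9), Lemma 1(b) and $Y\ge c^M$,
$$\partial_\Delta^2\ln Y\ge-\frac CY\sum_{\Gamma\text{ winding}}|\Gamma|\,w(\Gamma)\ge-C'M.$$
Thus the functions $M^{-1}\ln Y+C'\Delta^2$ are locally convex. They converge, so their derivatives converge wherever the limit is differentiable. ∎

## 3 Results

### 3.1 Phase diagram

The wall is *wet* if $\sigma=\tau$, and the interface is *pinned* if $\sigma<\tau$. Put $h_w=\inf\{h:\sigma=\tau\}$ and $\alpha_w=h_w/K$. By Lemma 2, the wall is wet exactly when $\alpha\ge\alpha_w$.

**Theorem 1.** (a) *There is an absolute constant $C_0$ such that, throughout the ordered phase,*
$$0<\max\Big\{\frac{\tau}{2K},\,1-\frac{C_0}K\Big\}\le\alpha_w\le\exp\Big(-\frac1{1+2e^{-\Delta}\cosh4K}\Big)<1.\tag{10}$$

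(b) *Every first-order point has a neighbourhood in whose ordered part $c\le\alpha_w\le1-c$, for some $c>0$.*

Thus, at fixed $D/J$, the wetting line meets a first-order bulk transition at non-zero $\alpha$, as seen in [4,5]. By (10), its limiting values tend to 1 as the bulk transition temperature tends to zero. The bounds also show that $T_w\to0$ as $\alpha\to1$.

**Theorem 2.** *The functions $\tau$ and $\alpha_w$ are smooth in the ordered phase, and*
$$\sigma=\begin{cases}\tau-A\,(\alpha_w-\alpha)^2,&\alpha\le\alpha_w,\\ \tau,&\alpha\ge\alpha_w.\end{cases}\tag{11}$$
*The amplitude $A(K,\Delta,\alpha)$ is smooth and strictly positive for $0<\alpha\le\alpha_w$, including at $\alpha=\alpha_w$.*

In particular, the pre-wetting by "0" spins discussed in [5] causes no further singularity of $\sigma$ at $T>0$.

**Corollary 3.** *The limit $W_0=\lim W_0^{L,M}$ exists and is locally Lipschitz throughout the ordered phase. Fix $D$ and $\alpha$, and suppose that $\alpha_w(T_w,D)=\alpha$ with $\partial_T\alpha_w\ne0$. Then $W_0$ is smooth up to $T_w$ from either side, and*
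$$\Big(\frac{\partial W_0}{\partial T}\Big)_{\rm pinned}-\Big(\frac{\partial W_0}{\partial T}\Big)_{\rm wet}=2k_BT_wA\,\frac{\partial\alpha_w}{\partial T}\frac{\partial\alpha_w}{\partial D}=-\frac{\delta C}{T_w}\frac{dT_w}{dD}.\tag{12}$$
*Here $\delta C=2k_BT_w^2A(\partial_T\alpha_w)^2>0$ is the jump of the excess specific heat per unit length.*

We prove Theorem 1(a) now, Theorem 1(b) in section 3.2, and the rest in section 3.3.

**Upper bound.** We show that a slightly weakened wall is at least as strong as a full wall one row farther away. The comparison of derivatives is in the spirit of [17].

By spin reversal, take the wall to be $+1$ and compare top boundaries $\pm1$. Replace the wall by an additional row 0 of BC spins in a field $t\ge K$, coupled to row 1 with strength $h\le K$. Let $\Sigma(t,h)$ be the resulting excess free energy. Then
$$\Sigma(K,K)=\sigma_{L+1,M}\big|_{h=K},\qquad\Sigma(\infty,h)=\sigma_{L,M}.$$
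Let $a_j\ge0$ be the difference between the mean spins in row $j$ for the two top boundaries. Since $S+S'-SS'$ is increasing, the FKG inequality for spins gives
$$\partial_t\Sigma=a_0,\qquad\partial_h\Sigma\le a_0+a_1.$$

A spin in a local field $u$ has a mean $\bar S(u)$ whose derivative is its variance. This is at least $\rho/(1+\rho)^2$, where $\rho=2e^{-\Delta}\cosh u$. In row 0 we have $|u|\le t+3K$. Put $\rho_t=2e^{-\Delta}\cosh(t+3K)$. Since $\Delta<2K$, we have $1/\rho_t\le\rho\le\rho_t$, and hence
$$\bar S'(u)\ge\nu(t):=\frac{\rho_t}{(1+\rho_t)^2}.$$
Applying FKG to the increasing function $\bar S(u)-\nu u$ of the neighbouring spins gives
$$a_0\ge\nu\,(ha_1+2Ka_0)\ge\nu h\,(a_0+a_1).$$
So $\Sigma$ does not decrease along the curve $dh/dt=-\nu h$ starting at $(K,K)$. By Lemmas 2 and 4, the wall is wet at $h=K\exp(-\int_K^\infty\nu\,dt)$. Since $d\rho_t/dt\le\rho_t$, the integral is at least $1/(1+\rho_K)$. This is the upper bound in (10).

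**Lower bounds.** Reversing the wall changes each Boltzmann weight by at most $e^{2hM}$. Hence $\sigma\le2h$ and $h_w\ge\tau/2$.

Let $Z'$ be the partition function with the first row vacant. Then $Z^-\ge Z'$ and $Z^+\le(3e^{h+\lambda})^MZ'$. Therefore
$$\sigma\le h+\min(h,\lambda)+\ln3.$$
The bound $h_w\ge K-C_0$ follows once we show that, with an absolute constant $C$,
$$\tau\ge K+\min(K,\lambda)-C.\tag{13}$$

On the torus, normalize the weights by the all-plus configuration. A vacancy then costs $\lambda$. A closed bond costs $2K$, $K/2$ or $0$ when it has two, one or no occupied ends. Open bonds have non-negative cost, and the partition function is at least 1.

Apply (6) with single faces as tiles. Prescribed spins and bonds around a set of faces have probability at most $e^{-\text{cost}}$, where each face carries half the cost of its bonds and a quarter of that of its sites.

Consider a cluster joining $(0,0)$ to $(n,0)$. Its outer boundary is a closed walk of $k\ge2n$ steps. The site on the outer side of each step is occupied, because a vacancy is enclosed by four edges. So we may charge $K/2$ to every step, also when an edge is traversed twice.

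In each of the $n$ gaps between columns, the highest edge carries an additional cost. This is at least $K$ if its bond has two occupied ends. Otherwise it is $\lambda$, from the vacancy below the edge.

There are at most $C^k$ choices of the walk and of the local configuration along it. Passing to the plane,
$$\phi\big((0,0)\leftrightarrow(n,0)\big)\le e^{-n\min(K,\lambda)}\sum_{k\ge2n}C^ke^{-kK/2}.$$
This proves (13) for large $K$. For bounded $K$ it follows from $\tau\ge0$. ∎

### 3.2 Bulk transition

By (10), Theorem 1(b) follows if $\tau$ is bounded below at ordered points near a given first-order point. Monotonicity does not suffice, since $K$ and $\Delta$ both change at fixed $D/J$.

**The tension is positive at the first-order point.** Let $g$ be the conditional probability, given the spins, that a circuit of edges surrounds the origin in $\square_{3n}\setminus\square_n$. It depends only on the spins of this annulus. Inside such a circuit the signs are symmetric, so $\langle S_0g\rangle=0$ in the plus state.

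The function $g+\sum_xS_x$, with the sum over the annulus, is increasing. As in Newman's covariance bound [18], FKG and (B) give
$$m^*\langle g\rangle=-\langle S_0;g\rangle\le\sum_x\langle S_0;S_x\rangle\le Cn^2e^{-cn}.$$
If $\tau$ were zero, chaining connections of bounded size around a square would give $\langle g\rangle\ge e^{-o(n)}$. Hence the tension $\tau_*$ at this point is positive.

**Positivity is uniform nearby.** We use an order–disorder contour argument, as in [19], on a large scale $n$.

A *domino* is a $2n\times n$ or $n\times2n$ rectangle with corners in $n\mathbb Z^2$. Call it *bad* if it has no lengthwise crossing, either by open bonds or by edges. By planar duality a bad domino has both kinds of crossing in the short direction. Fixing their four end points splits this event into at most $(2n+1)^4$ events $\mathcal A$.

Take horizontal dominoes on a torus whose side $N$ is a multiple of $4n$. If all reflected copies of $\mathcal A$ occur, each of the $N/2n$ vertical strips contains an open vertical loop and a vertical loop of edges.

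Open all bonds on the lines $x=0$ and $y=0$, at the price of a factor $C^N$. The measure becomes the gas in an $N\times N$ square. In every second strip, two prescribed faces at vertical distance $N-1$ are connected. These connections lie in distinct clusters, since open paths separate them.

Reveal these clusters in turn. By FKG and the first bound of Lemma 2, the probability is at most $e^{-\tau_*(N-1)N/4n}$. There are $N^2/2n^2$ tiles, so
$$\limsup_{N\to\infty}\sum_{\mathcal A}\|\mathcal A\|\le(2n+1)^4e^{-\tau_*n/2}.\tag{14}$$

Given $\varepsilon>0$, fix $n$ so that the right side is below $\varepsilon/2$. Changing $(K,\Delta)$ by $\delta$ changes each $\|\mathcal A\|$ by a factor of at most $e^{Cn^2\delta}$. Thus the left side is below $\varepsilon$ in a neighbourhood of the first-order point. At ordered points of this neighbourhood, (6) shows that any $k$ dominoes from one of the four domino tilings are all bad with $\phi$-probability at most $\varepsilon^k$.

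Call an $n\times n$ square *good* if none of the four dominoes containing it is bad. For small $\varepsilon$ the Peierls argument applies. With probability at least $1-Ce^{-k}$, a circuit of good squares surrounds the origin within distance $kn$ and belongs to an infinite connected set of good squares.

Lengthwise crossings of perpendicular dominoes intersect in their common square. Along a connected set of good squares, all of them are therefore connected and of the same kind. They cannot consist of edges, because clusters are finite in the ordered phase. So they form an open circuit around the origin.

This gives $\tau\ge c/n$ at all ordered points of the neighbourhood, and proves Theorem 1(b). ∎

### 3.3 Wetting

We first write the interface as an exact renewal process. We then analyse its transfer kernel near the threshold.

**Renewals.** The weights (8) do not factorize. We remove their memory by random marks, an idea of [20] used for clusters in [9].

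For $v\in\Gamma$, let $X_j(v)$ be the set of earlier faces of $\Gamma$ that lie at most $j$ columns to the left of $v$. Put
$$d_0(v)=q(v|X_0(v)),\qquad d_j(v)=q(v|X_j(v))-q(v|X_{j-1}(v))\ge0.$$
A *marked cluster* carries an integer $j_v\ge0$ at each face and has weight $z(\Gamma)\prod_vd_{j_v}(v)$. Summing over marks gives $w(\Gamma)$. Given $\Gamma$, the marks are independent, and by Lemma 1(c)
$$\mathrm{Prob}(j_v=0)\ge c,\qquad \mathrm{Prob}(j_v>j)\le Ce^{-cj}.\tag{15}$$

The mark $j_v$ *covers* the $j_v$ gaps between columns immediately to the left of $v$. A gap is a *cut* if it contains exactly one edge of $\Gamma$. A *renewal* is an uncovered cut.

At a renewal, the marked weight is the product of the marked weights of the two sides and the activity $\zeta_y$ of the joining edge at height $y$. Here $\zeta_0=(e^{2h}-1)^{-1}$ and $\zeta_y=(e^{2K}-1)^{-1}$ for $y>0$. Conversely, joining two marked clusters in adjacent ranges of columns by an edge creates a renewal, because marks reaching beyond the first column of a cluster have weight zero.

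**Lemma 5.** *Let $u,v$ have horizontal distance $n$ and heights $y,y'$. The total weight of marked clusters containing $u$ and $v$, with no renewal between them, is at most*
$$Ce^{-(\sigma+c)n-c|y-y'|}.$$
*The same holds in the plane with $\tau$.*

*Proof.* By Lemma 1(b) the weight is at most $Ce^{-c|y-y'|}$. Taking a weighted geometric mean, it suffices to prove the bound $Ce^{-(\sigma+c)n}$ for large $n$. Call a family of clusters *negligible* if it obeys such a bound. For large $C_1$, the clusters with $|\Gamma|>C_1n$ are negligible, and we discard them.

*Step 1: most slabs are simple.* There are $N\ge n/\ell-2$ slabs strictly between $u$ and $v$. The shadow has at most $C_2N$ boxes, with $C_2$ independent of $\ell$. In each slab some run is crossed.

Call a slab *split* if a second run contains an edge of $\Gamma$ in the middle gap of the slab. That edge is connected to $u$, so the left or right half of the second run is crossed too. By Lemma 3, the clusters with at least $N/4$ split slabs have weight at most
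$$C^N\exp\big(-\sigma\ell N-\sigma\ell N/8+\varepsilon C_2\ell N\big),$$
where $C$ is independent of $\ell$. They are negligible for small $\varepsilon$ and large $\ell$, which we now fix.

Each remaining cluster has at least $N/2$ *simple* slabs, meaning unsplit slabs with at most $4C_2$ boxes of the shadow.

*Step 2: there are many cuts.* We use a pattern argument in the manner of Kesten [21]. Fix the set $I_0$ of slabs whose middle gap is a cut, and suppose $|I_0|\le\delta_0N$ with $\delta_0<1/4$.

Choose any set $I$ of simple slabs outside $I_0$. In each of them delete the edges inside the crossed run, and insert the left side, bottom side and right side of that run. Since $\Gamma$ leaves a run only through its left and right sides, the result $\Gamma'$ is connected and contains $u$ and $v$. By finite energy, $w(\Gamma')\ge c^{|I|}w(\Gamma)$.

The slabs of $\Gamma'$ with a middle cut are exactly $I_0\cup I$. So $\Gamma'$ determines $I$, and the heights of the new cuts locate the modified runs. These runs have bounded size, so $\Gamma'$ has at most $C^{|I|}$ preimages. Summing over $I$ and using Lemma 2,
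$$(1+c/C)^{N/4}\sum_\Gamma w(\Gamma)\le\phi(u\leftrightarrow v)\le e^{-\sigma n}.$$
For small $\delta_0$ this gain exceeds the exponential number of choices of $I_0$. Apart from a negligible family, clusters thus have at least $\delta n$ cuts between $u$ and $v$, for some $\delta>0$.

*Step 3: some cut is uncovered.* Fix such a cluster, and call a mark *long* if $j_v>j_0$. For large $j_0$, (15) and the exponential Markov inequality show that long marks cover more than $\delta n/4$ gaps with probability at most $e^{-cn}$. Also, at most $\delta n/4$ gaps have more than $4j_0C_1/\delta$ faces of $\Gamma$ in the $j_0$ columns to their right.

Condition on the long marks, outside the exceptional event. We can select at least $\delta n/(2j_0)$ cuts of neither kind, at mutual distance at least $j_0$. Each is a renewal if the boundedly many faces in the $j_0$ columns to its right all have mark 0. These events are conditionally independent, with probabilities bounded below. So there is no renewal with probability at most $Ce^{-cn}$. Summing over $\Gamma$ with Lemma 2 completes the proof. ∎

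**The transfer kernel.** Let $B_n(y,y')$ be $\sqrt{\zeta_y\zeta_{y'}}$ times the weight of the clusters that lie in columns $1,\dots,n$ and contain $(1,y)$ and $(n,y')$. Let $P_n(y,y')$ be the contribution of marked clusters without renewals. Define kernels on the heights by
$$P(s)=\sum_{n\ge1}e^{sn}P_n,\qquad B(s)=1+\sum_{n\ge1}e^{sn}B_n=\sum_{k\ge0}P(s)^k.\tag{16}$$
The last identity is the decomposition at renewals.

Each $B_n$ is symmetric by reflection, so by (16) each $P_n$ is symmetric. Vertical segments show that all entries of $P(s)$ are positive. In the plane, the corresponding kernels have the form $p_n(y-y')$ and $p(s;y-y')$.

**Lemma 6.** *Fix a parameter point, with rate $\sigma_0$. There is $\eta>0$ such that, near this point and for $s\le\sigma_0+\eta$,*
$$P(s)=\Theta(s)+V(s),\qquad\Theta(s)(y,y')=p(s;y-y').$$
*Here $p$ and $V$ are smooth in $(s,K,\Delta,h)$. They and each of their derivatives are $O(e^{-\eta|y|})$ and $O(e^{-\eta(y+y')})$, respectively. In the $\ell^2$ operator norm,*
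$$\|P(\sigma)\|=1,\qquad\|P(s)\|<1\iff s<\sigma.\tag{17}$$
*In the plane the analogous statements hold around $s=\tau$, and $\sum_yp(\tau;y)=1$.*

*Proof.* Lemma 5 bounds both $P_n$ and $p_n$ by $Ce^{-(\sigma+c)n-c|y-y'|}$.

Next, $|P_n(y,y')-p_n(y-y')|\le Ce^{-cy}$. Indeed, clusters with more than $y/2$ faces have exponentially small total weight. The others stay at distance $y/2$ from the wall, where the values of $q$ in the two geometries differ by $O(e^{-cy})$.

The marks of $\Gamma$ are $|\Gamma|$ independent variables with at most $|\Gamma|$ values each. By Lemma 1(c), a $k$-th derivative of the contribution of $\Gamma$ is at most $C_k|\Gamma|^{3k}w(\Gamma)$. By Lemma 1(b), each derivative of $P_n(y,y')$ and $p_n(y)$ is thus bounded uniformly in $n,y,y'$.

Combine the first two bounds by a weighted geometric mean, and use the continuity of $\sigma$. Then apply (7) with $k$ large. This gives the stated decay, with a summable factor in $n$.

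For $s<\sigma$, Lemmas 1(b) and 2 show that $B(s)$ has bounded row sums. Since $\|P\|^k=\|P^k\|\le\|B\|$, we get $\|P(s)\|\le1$.

Now put
$$\chi(s)=\sum_{n\ge0}e^{sn}\phi\big((0,0)\leftrightarrow(n,0)\big).$$
Decompose each cluster at its first and last renewals between these two faces, and bound the end pieces by Lemma 5. Decreasing $\eta$ if necessary, we obtain
$$\chi(s)\le C+C\sum_{y,y'}e^{-\eta(y+y')}B(s)(y,y').\tag{18}$$
If $\|P(\sigma)\|<1$, then $\chi(s)$ would be finite for some $s>\sigma$, contrary to the definition of $\sigma$. Since $P(s')\ge e^{s'-s}P(s)$ entrywise for $s'>s$, (17) follows. The plane is treated in the same way. ∎

**Away from the threshold.** The equation $\sum_yp(\tau;y)=1$ and the implicit function theorem show that $\tau$ is smooth.

If $\sigma<\tau$, then $\|\Theta(\sigma)\|<1$, while $V$ is compact. So 1 is an isolated eigenvalue of $P(\sigma)$. It is simple because the kernel is positive, and its $s$-derivative is at least 1. Hence $\sigma$ is smooth in the pinned region.

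**At the threshold.** Now work near a point with $h=h_w$. For small real $\kappa$ define $s(\kappa)$ by
$$\sum_yp(s;y)\cosh\kappa y=1.$$
The solution is smooth and even in $\kappa$, and
$$s(\kappa)=\tau-\kappa^2b(\kappa),\qquad b>0\text{ smooth}.\tag{19}$$
All kernels are now evaluated at $s(\kappa)$.

The symbol of $1-\Theta$ vanishes at $\xi=e^{\pm\kappa}$, so
$$1-\sum_yp(y)\xi^y=(2\cosh\kappa-\xi-\xi^{-1})\,Q(\xi),\qquad Q(\xi)=\sum_{y\ge1}p(y)\,\frac{2\cosh\kappa y-\xi^y-\xi^{-y}}{2\cosh\kappa-\xi-\xi^{-1}}.$$
The function $Q$ is analytic near the unit circle and invariant under $\xi\to1/\xi$. On the circle it is at least $p(1)>0$ at $\kappa=0$, and so it is positive for small $\kappa$.

Splitting the Laurent series of $\ln Q$ gives the Wiener–Hopf factorization $Q(\xi)=Q_+(\xi)Q_+(1/\xi)$. Here $Q_+$ is analytic and non-zero in a disc of radius greater than 1. It is smooth in the parameters and even in $\kappa$.

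Let $U$ be the lower triangular Toeplitz matrix with symbol $1/Q_+$. For $\kappa>0$,
$$G:=(1-\Theta)^{-1}=UG_0U^{\mathsf T},\qquad G_0(i,j)=\frac{e^{-\kappa|i-j|}-e^{-\kappa(i+j+2)}}{2\sinh\kappa}.$$
The entries of $G_0$ continue through $\kappa=0$, with
$$G_0(i,j)=\min(i,j)+1-\kappa(i+1)(j+1)+O(\kappa^2).\tag{20}$$
Let $E=\mathrm{diag}(e^{-\eta y/2})$. Each derivative of $G(y,y')$ is bounded by a polynomial times $e^{|\kappa|(y+y')}$. So $g=EGE$ is a smooth family of bounded operators for small $\kappa$ of either sign.

Split the heights into block 0, where $y<y_0$, and block 1, where $y\ge y_0$. After shifting the index in block 1,
$$P_{11}=\Theta+E\tilde VE,\qquad\|\tilde V\|\le Ce^{-2\eta y_0}.$$
Fix $y_0$ so that $\|g\|\|\tilde V\|\le1/2$. For $\kappa>0$ we then have $1-P_{11}\ge(1-\Theta)/2$ as quadratic forms. Hence $\hat G=\sum_kP_{11}^k$ converges, and
$$E\hat GE=(1-g\tilde V)^{-1}g.$$
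The right side is smooth through $\kappa=0$. Since $U$ and $\tilde V$ are even in $\kappa$, (20) gives
$$\partial_\kappa(E\hat GE)\big|_{\kappa=0}=-ff^{\mathsf T},\qquad f=(1-g\tilde V)^{-1}EU\,(i+1)_{i\ge0}\ne0.$$
Every entry of $\hat G$ is non-increasing in $\kappa>0$. Therefore all non-zero entries of $f$ have the same sign.

Consider the finite symmetric matrix
$$F=P_{00}+P_{01}\hat GP_{10}.$$
It is smooth and has positive entries. Its largest eigenvalue $\mu(\kappa,K,\Delta,h)$ is thus simple and smooth, with a positive unit eigenvector $\psi$. Moreover,
$$\partial_\kappa\mu\big|_{\kappa=0}=-\big(\psi^{\mathsf T}P_{01}E^{-1}f\big)^2<0.\tag{21}$$
Since $1-F$ is the Schur complement of $1-P_{11}$ in $1-P$, (17) gives, for $\kappa>0$,
$$s(\kappa)<\sigma\iff\mu<1.$$
Letting $\kappa\downarrow0$ gives $\mu|_{\kappa=0}\le1$ at $h=h_w$, and $\mu|_{\kappa=0}\ge1$ for $h<h_w$. So $\mu=1$ at $\kappa=0$, $h=h_w$.

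By (21), the equation $\mu=1$ has a unique small root $\kappa_0(K,\Delta,h)$, which is smooth. Consequently
$$\sigma=s\big(\max(\kappa_0,0)\big).\tag{22}$$

**The amplitude does not vanish.** It remains to show that $\partial_h\mu<0$ at the threshold. Fix $K$ and $\Delta$. Take $h\ge h_w$ close to $h_w$, and $\kappa>0$ small, so that $\mu<1$.

Put $\bar B=B(s)(0,0)-1$, and note that $\bar B\le C\chi$. Block inversion gives
$$B=\begin{pmatrix}0&0\\0&\hat G\end{pmatrix}+\begin{pmatrix}1\\ \hat GP_{10}\end{pmatrix}(1-F)^{-1}\begin{pmatrix}1&P_{01}\hat G\end{pmatrix}.$$
Together with (18), this yields, uniformly in $h$ and $\kappa$,
$$\frac c{1-\mu}\le\bar B\le C\chi\le\frac{C'}{1-\mu}.\tag{23}$$

We use a Russo-type inequality, as in [9]. Let $\mathcal A=\{(0,0)\leftrightarrow(n,0)\}$, and work first in finite volume. The occupied set increases stochastically with $h$, and the conditional probability of $\mathcal A$ decreases with the occupied set. This contribution to $-\partial_h\phi(\mathcal A)$ is therefore non-negative.

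For a fixed occupied set, a wall bond $e$ with occupied end contributes
$$\frac2{1-e^{-2h}}\,\phi(e\text{ open})\,\phi(e\text{ closed})\,\big[\phi(\mathcal A\mid e\text{ closed})-\phi(\mathcal A\mid e\text{ open})\big],$$
with all probabilities conditional on that set. Here $\phi(e\text{ open})\ge(1-e^{-2h})/2$. By FKG the bracket is at least the probability that $e$ is pivotal for $\mathcal A$, given that it is closed. A bond with a vacant end is never pivotal, since its edge lies on a cycle. Hence
$$-\partial_h\phi(\mathcal A)\ge\sum_{e\text{ at the wall}}\phi(e\text{ closed and pivotal}).\tag{24}$$

Join clusters counted by $B_m(0,0)$ and $B_{n+1-m}(0,0)$ by an edge at height 0. This edge is pivotal. By FKG, the joined cluster has weight at least $\zeta_0$ times the product of the two weights.

Integrate (24) in $h$, pass to infinite volume by Fatou's lemma, multiply by $e^{sn}$ and sum over $n$. With (23), and showing only the dependence on $h$,
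$$\chi(h_1)-\chi(h_2)\ge c\int_{h_1}^{h_2}\bar B^2\,dh\ge c'\int_{h_1}^{h_2}\chi^2\,dh,\qquad h_w\le h_1<h_2.$$
Comparison with the equation $\chi'=-c'\chi^2$ gives $1/\chi(h)\ge c'(h-h_w)$. By (23), $1-\mu\ge c(h-h_w)$, uniformly in $\kappa$. Letting $\kappa\downarrow0$ proves $\partial_h\mu<0$.

Together with (21), this gives $\partial_h\kappa_0<0$. The zero set of $\kappa_0$ is thus a smooth graph over $(K,\Delta)$, and by (22) it is $h=h_w$. So $\kappa_0$ equals $h_w-h$ times a smooth positive function. Inserting this into (19) and (22) proves Theorem 2. ∎

**Interfacial adsorption.** By (11), $\sigma$ is continuously differentiable, so Lemma 4 applies throughout the ordered phase. In the variables $(T,D,\alpha)$, with $x_+=\max(x,0)$,
$$W_0=-\partial_\Delta\tau+k_BT\Big[2A\,\frac{\partial\alpha_w}{\partial D}\,(\alpha_w-\alpha)_++\frac{\partial A}{\partial D}\,(\alpha_w-\alpha)_+^2\Big].\tag{25}$$
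The first term is the adsorption at a free interface and is smooth. The whole expression is locally Lipschitz, and differentiating it on the two sides of $T_w$ gives the first equality in (12).

The excess specific heat is $-T\partial_T^2(k_BT\sigma)$, and its jump $\delta C$ is read off from (11). The second equality follows from $dT_w/dD=-\partial_D\alpha_w/\partial_T\alpha_w$. This proves Corollary 3. ∎

## 4 Summary

The square-lattice Blume-Capel model has a single, smoothly varying wetting threshold throughout its ordered phase, and the threshold obeys the bounds (10). Near every first-order bulk transition it stays away from 0 and 1. This proves the observation of [4,5] that the wetting line ends there at non-zero wall coupling.

The wetting transition is of second order, with the singularity (11). The temperature derivative of the limiting adsorption $W_0$ has neither a logarithmic nor a power-law divergence. At a transversal crossing of the wetting line it changes by the finite amount (12), which is non-zero exactly when $dT_w/dD\ne0$.

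These statements concern the thermodynamic limit, and we have not estimated the height of the peak at finite $L$. We have also not proved that the wetting line is monotone, that $\alpha_w$ has a single limiting value at a first-order point, or that it tends to zero at continuous bulk transitions.

## References

1. D.B. Abraham, Phys. Rev. Lett. **44**, 1165 (1980)
2. J. Fröhlich, C.-E. Pfister, Commun. Math. Phys. **112**, 51 (1987)
3. W. Selke, W. Pesch, Z. Phys. B **47**, 335 (1982)
4. E.V. Albano, K. Binder, Phys. Rev. E **85**, 061601 (2012)
5. N.G. Fytas, W. Selke, Eur. Phys. J. B **86**, 365 (2013), arXiv:1305.2528
6. O. Hryniv, R. Kotecký, J. Stat. Phys. **106**, 431 (2002)
7. T.S. Gunaratnam, D. Krachun, C. Panagiotis, *Existence of a tricritical point for the Blume-Capel model on $\mathbb Z^d$*, arXiv:2210.13394. Their $\Delta$ has the opposite sign.
8. T.S. Gunaratnam, D. Krachun, C. Panagiotis, R. Panis, F. Severo, *Supercritical sharpness for the random cluster representation of real-valued spin models*, arXiv:2608.18045
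9. S. Ott, Y. Velenik, Commun. Math. Phys. **362**, 55 (2018), arXiv:1706.09130
10. D. Ioffe, S. Ott, Y. Velenik, V. Wachtel, *Invariance principle for a Potts interface along a wall*, arXiv:2001.04737
11. G. Delfino, A. Squarcini, *Interfaces and wetting transition on the half plane. Exact results from field theory*, arXiv:1303.1938
12. S. Friedli, Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), chapter 7
13. B.T. Graham, G.R. Grimmett, J. Stat. Phys. **125**, 283 (2006)
14. J. Fröhlich, R. Israel, E.H. Lieb, B. Simon, Commun. Math. Phys. **62**, 1 (1978)
15. T.M. Liggett, R.H. Schonmann, A.M. Stacey, Ann. Probab. **25**, 71 (1997)
16. M. Campanino, D. Ioffe, Y. Velenik, Ann. Probab. **36**, 1287 (2008)
17. M. Aizenman, G. Grimmett, J. Stat. Phys. **63**, 817 (1991)
18. C.M. Newman, Commun. Math. Phys. **74**, 119 (1980)
19. R. Kotecký, S.B. Shlosman, Commun. Math. Phys. **83**, 493 (1982)
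20. F. Comets, R. Fernández, P.A. Ferrari, Ann. Appl. Probab. **12**, 921 (2002)
21. H. Kesten, J. Math. Phys. **4**, 960 (1963)
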